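\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\n}{\mathbf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Vortex sheets near every relative equilibrium]{Steady vortex sheets near every relative equilibrium of point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rotating, traveling or stationary configuration of $N$ point vortices is a limit of vortex sheet solutions of the 2D Euler equation with the same rigid motion. Neither symmetry nor non-degeneracy is assumed. Each vortex is opened into one small closed curve, and $4N+2$ further curves of arbitrarily small total strength are placed next to one of the vortices. An example with five vortices shows that one curve per vortex is not enough if the circulations are retained. We also prove local uniqueness, with no assumption on the shape of the curves, near non-degenerate configurations and near every regular polygon.
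\end{abstract}

\maketitle
{\small{\bf Keywords:} Euler equation, vortex sheets, point vortices, degenerate equilibria, local uniqueness}

\section{Introduction and main results}

We identify $\R^2$ with $\C$ and write the incompressible Euler equation for the vorticity $\vartheta$ as
\begin{equation}\label{euler}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad
\mathbf v=i\nabla\psi,\qquad \psi=\frac1{2\pi}\log|\cdot|*\vartheta .
\end{equation}
In this paper a \emph{sheet} is a measure
\[
\vartheta=\sum_{j=1}^n\omega_j\boldsymbol\delta_{\Gamma_j}=2\pi\sum_{j=1}^n\mu_j ,
\]
where the $\Gamma_j$ are disjoint $C^3$ Jordan curves, $\boldsymbol\delta_{\Gamma_j}$ is arclength, $\omega_j\in C^2(\Gamma_j)$, and $\mu_j$ has mass $\kappa_j\ne0$. The $j$-th curve has \emph{circulation} $2\pi\kappa_j$ and \emph{center} $z_j=\kappa_j^{-1}\int z\,d\mu_j$. Its \emph{radius} $r_j$ is defined by the requirement that the enclosed area be $\pi r_j^2$.

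The Cauchy problem for sheets is locally solvable for analytic data \cite{SSBF} and ill-posed in Sobolev spaces \cite{CO}. Sheets that move rigidly are therefore a valuable source of global solutions. Protas and Sakajo \cite{PS} found rotating sheets made of segments. G\'omez-Serrano, Park, Shi and Yao constructed rotating sheets near a circle \cite{G2}, and showed that positive sheets with non-positive angular velocity are radial \cite{G1}.

Our starting point is the work of Cao, Qin and Zou \cite{CQZ}. They opened the vortices of a rotating regular polygon, and of a traveling pair, into small closed curves, and they left local uniqueness as an open problem. They treated bounded domains in \cite{CQZ2}, and Cuba \cite{Cu} recently obtained unequal pairs. In the absence of rotation, such sheets are the classical hollow vortices, which go back to Pocklington \cite{Po}; see also Traizet \cite{Tr}. Chen, Walsh and Wheeler \cite{CWW} desingularized every \emph{non-degenerate} configuration into hollow vortices and continued the branches globally. Their traveling and stationary solutions are sheets in our sense. Their rotating solutions solve a different problem, with constant pressure in the cores. For vortex patches near non-degenerate configurations, see \cite{HW}. All these constructions rely on non-degeneracy, possibly within a symmetry class. Our main purpose is to remove this hypothesis.

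Let us formulate the problem. A \emph{frame} is a pair $(\Omega,W)\in\R\times\C$. It represents the rigid motion with velocity field $i(\Omega z+W)$. The relative stream function is
\[
\Psi=\psi-\frac\Omega2|z|^2-\re(\overline Wz).
\]
Let $\n$ be the outer normal of $\Gamma_j$, and let $q^+$ and $q^-$ be the values of $\partial_\n\Psi$ from outside and from inside, so that $q^+-q^-=\omega_j$. The sheet is \emph{steady} in the frame $(\Omega,W)$ if, for some real constants $C_j$,
\begin{equation}\label{steady}
\Psi\ \text{is constant on }\Gamma_j,\qquad (q^+)^2-(q^-)^2=C_j\ \text{ on }\Gamma_j,\qquad j=1,\dots,n.
\end{equation}
These are the equations of \cite{CQZ} and \cite[Lemma 2.1]{G1}. They say that the rigid motion of $\vartheta$ is a global solution of \eqref{euler}. The mean of the two limits of $2\partial_z\Psi$ on a curve is given by the Birkhoff--Rott integral
\[
\U(z)=\sum_k PV\!\int\frac{d\mu_k(z')}{z-z'}-\Omega\bar z-\overline W .
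\]
Thus \eqref{steady} implies
\begin{equation}\label{force}
\omega_j\,\U=\tfrac12C_j\,\bar\n\qquad\text{on }\Gamma_j ,
\end{equation}
and the converse holds when $\omega_j$ has no zeros.

Distinct points $z_1,\dots,z_N$ with circulations $2\pi\kappa_j\neq0$ form a \emph{relative equilibrium} in the frame $(\Omega,W)$ if
\[
V_j:=\sum_{k\ne j}\frac{\kappa_k}{z_j-z_k}-\Omega\bar z_j-\overline W=0,\qquad j=1,\dots,N.
\]
Here $\kappa_jV_j=2\partial_{z_j}H$, where
\[
H(z)=\sum_{j<k}\kappa_j\kappa_k\log|z_j-z_k|-\sum_j\kappa_j\Big(\frac\Omega2|z_j|^2+\re(\overline Wz_j)\Big).
\]
We always assume $N\ge2$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $(z^*,\kappa^*)$ be any relative equilibrium of $N$ point vortices in a frame $(\Omega,W)$. For every $\varepsilon>0$ there is a sheet $\vartheta_\varepsilon$ which is steady in the same frame and consists of $5N+2$ real analytic curves with disjoint, strictly convex interiors, such that:
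\begin{itemize}
\item[(i)] $\Gamma_j\subset B_\varepsilon(z_j^*)$ for $1\le j\le N$. For $2\le j\le N$, the curve $\Gamma_j$ has center $z_j^*$ and circulation $2\pi\kappa_j^*$.
\item[(ii)] The other $4N+2$ curves lie in $B_\varepsilon(z_1^*)$ and carry vorticity of total variation less than $\varepsilon$. Together with $\Gamma_1$ they have center $z_1^*$ and circulation $2\pi\kappa_1^*$.
\end{itemize}
In particular, $\vartheta_\varepsilon\rightharpoonup2\pi\sum\kappa_j^*\boldsymbol\delta_{z_j^*}$ and $|\vartheta_\varepsilon|\rightharpoonup2\pi\sum|\kappa_j^*|\boldsymbol\delta_{z_j^*}$ as $\varepsilon\to0$.
\end{theorem}

For non-degenerate configurations no auxiliary curves are needed, and the solution is locally unique. The competitors in the next theorem need not be symmetric, convex or close to circles.

\begin{theorem}\label{thm2}
Let $(z^*,\kappa^*)$ be a relative equilibrium such that either
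\begin{itemize}
\item[(a)] $\Omega\ne0$, $W=0$ and $\ker D^2H(z^*)=\R\,iz^*$, or
\item[(b)] $\Omega=0$, $W\neq0$ and $\ker D^2H(z^*)=\C\,(1,\dots,1)$.
\end{itemize}
Then there are $\delta_0,\varepsilon_0>0$ such that for every $r\in(0,\varepsilon_0)^N$ there is a sheet, steady in the frame $(\Omega,W)$, which consists of $N$ curves $\Gamma_j\subset B_{\delta_0}(z_j^*)$ with radii $r_j$ and circulations $2\pi\kappa_j^*$. It is unique up to rotations in case (a), and up to translations in case (b). Its curves are real analytic and strictly convex.

The hypotheses hold for the traveling pair, and for the regular $m$-gon of equal vortices when $m\neq7$. For $m=7$ the conclusion holds when the radii are equal.
\end{theorem}

This settles the local uniqueness problem of \cite{CQZ} for all the solutions constructed there. The existence statement in case (b) is essentially contained in \cite{CWW}.

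One might hope that $N$ curves with the given circulations always suffice. This is false, even if the radii and the frame are left free. The counterexample belongs to Roberts' continuum of relative equilibria \cite{Ro}.

\begin{theorem}\label{thm3}
The configuration
\[
z^*=\Big(\sqrt{2/3},\,-\sqrt{2/3},\ i\sqrt{1/3},\,-i\sqrt{1/3},\ 0\Big),\qquad \kappa^*=\big(1,1,1,1,-\tfrac12\big)
\]
is a relative equilibrium in the frame $(2,0)$. There is $\delta_0>0$ such that no sheet consisting of five curves $\Gamma_j\subset B_{\delta_0}(z_j^*)$ with circulations $2\pi\kappa_j^*$ is steady in any frame.
\end{theorem}

\begin{remark}
We do not claim that the number $4N+2$ is minimal. We also do not decide whether $N$ curves always suffice when the circulations may be perturbed as well. Lemmas \ref{lem-red} and \ref{lem-comp} reduce that question to a finite-dimensional one.
\end{remark}

To prove Theorem \ref{thm1}, we replace the first vortex by a tiny cluster made of one strong vortex and two rings of weak ones. By varying the weak circulations we can prescribe the first $N$ multipole moments of the cluster. These moments control the velocities of all the other vortices independently, so the Hessian of $H$ never has to be inverted. Clustered equilibria of point vortices were studied by O'Neil \cite{ON}; what we add is their use as a control. Our implicit function argument for the curves follows the strategy of \cite{CQZ}, and we use conservation laws to recover the missing equations as in \cite{Tr,HW,CWW}. The uniqueness proof combines the isoperimetric inequality, a maximum principle for a $P$-function in the manner of Payne (see \cite{Sp}), and a regularity theorem of De Silva, Ferrari and Salsa \cite{DFS}.

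Section 2 contains the functional settings. In Section 3 we reduce the problem to finitely many equations. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6, respectively.

\section{Functional settings and summation formulas}

Let $\sigma$ be the normalized arclength on the unit circle $\T=\{w=e^{i\theta}\}$. For a function on $\T$, a prime denotes $\partial_\theta$. For $\varrho\ge1$, let $\A_\varrho$ be the Banach algebra of functions $u=\sum\hat u_kw^k$ with norm $\sum\varrho^{|k|}|\hat u_k|$, and let $\A^1_\varrho=\{u:\ u,u'\in\A_\varrho\}$. We define $\A_\varrho(\T^2)$ in the same way, with weight $\varrho^{|k_1|+|k_2|}$. The elements of $\A_2$ are real analytic, and $C^1(\T)$ embeds continuously in $\A_1$.

For small $(f,g)\in C^2\times C^1$ put
\[
Y(w)=w(1+f(w)),\qquad \mathcal B(f,g)(w)=PV\!\int\frac{1+g(\tilde w)}{Y(w)-Y(\tilde w)}\,d\sigma(\tilde w).
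\]
Let $s_k=1$ for $k\le0$ and $s_k=-1$ for $k\ge1$.

\begin{lemma}\label{lem-B}
The operator $\mathcal B$ extends to an analytic map from a neighborhood of $0$ in $\A^1_\varrho\times\A_\varrho$ into $\A_\varrho$, and
\[
2w\mathcal B(f,g)=1+\sum_k\big(s_k\hat g_k+(|k|-1)\hat f_k\big)w^k+O(\|(f,g)\|^2).
\]
\end{lemma}

\begin{proof}
Write $Y(w)-Y(\tilde w)=(w-\tilde w)(1+\mathcal Df)$. Then
\[
\mathcal D(w^k)=\sum_{b=0}^kw^{k-b}\tilde w^b\quad(k\ge0),\qquad
\mathcal D(w^k)=-\sum_{b=k+1}^{-1}w^{k-b}\tilde w^b\quad(k\le-1).
\]
There are at most $|k|+1$ terms, each of weight $\varrho^{|k|}$. Hence $\mathcal D:\A^1_\varrho\to\A_\varrho(\T^2)$ is bounded. The operator
\[
TK(w)=2\,PV\!\int\frac{wK(w,\tilde w)}{w-\tilde w}\,d\sigma(\tilde w)
\]
maps $w^a\tilde w^b$ to $s_bw^{a+b}$, so it is bounded from $\A_\varrho(\T^2)$ to $\A_\varrho$. Since
\[
2w\mathcal B=T\big[(1+g(\tilde w))(1+\mathcal Df)^{-1}\big],
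\]
analyticity follows from the Neumann series. The linear term follows from $T\mathcal D(w^k)=(1-|k|)w^k$.
\end{proof}

If $\mu$ is one of the measures $\mu_j$, or their sum, then symmetrization in $(z,z')$ gives
\begin{equation}\label{sym}
\int PV\!\int\frac{d\mu(z')}{z-z'}\,d\mu(z)=0,\qquad
\int z\,PV\!\int\frac{d\mu(z')}{z-z'}\,d\mu(z)=\frac12\mu(\C)^2 .
\end{equation}
We also need the following classical sums. For $\zeta=e^{2\pi i/M}$ and $1\le k\le M-1$,
\begin{equation}\label{sums}
\begin{gathered}
\sum_{c=1}^{M-1}\frac1{1-\zeta^c}=\frac{M-1}2,\qquad
\sum_{c=1}^{M-1}\frac{\zeta^{ck}}{1-\zeta^c}=k-\frac{M+1}2,\\
\sum_{c=1}^{M-1}\frac{1-\zeta^{ck}}{4\sin^2(\pi c/M)}=\Lambda_k:=\frac{k(M-k)}2 .
\end{gathered}
\end{equation}
The first follows by pairing $c$ with $M-c$, and the others by taking differences in $k$.

\section{Reduction to a finite-dimensional system}

For a sheet and a frame, define
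\[
G_j(z)=\sum_{k\ne j}\int\frac{d\mu_k(z')}{z-z'}-\Omega\bar z-\overline W,\qquad
\lambda_j=\frac1{\kappa_j}\int G_j\,d\mu_j .
\]
By \eqref{sym}, $\int\U\,d\mu_j=\kappa_j\lambda_j$. Integrating \eqref{force} over $\Gamma_j$, we see that \emph{every steady sheet has $\lambda_j=0$ for all $j$}. We first solve the modified equation
\begin{equation}\label{mod}
\omega_j(\U-\lambda_j)=\tfrac12C_j\,\bar\n\qquad\text{on }\Gamma_j .
\end{equation}

Let $p=(z,\kappa,\Omega,W)\in\C^n\times\R^n\times\R\times\C$ and $r\in\R^n$ be parameters. We parametrize $\Gamma_j$ by
\[
Z_j(w)=z_j+r_jw(1+f_j(w)),
\]
and let $\mu_j$ be the image of $\kappa_j(1+g_j)\sigma$ under $Z_j$. Here $f_j$ and $g_j$ are real, and $g_j$ has mean zero. When $r_j>0$, the curve has radius $r_j$ and center $z_j$ exactly when
\begin{equation}\label{norm}
\int(1+f_j)^2d\sigma=1,\qquad\int w(1+f_j)(1+g_j)\,d\sigma=0 .
\end{equation}
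We have $\omega_j\,ds=\kappa_j(1+g_j)\,d\theta$ and $\bar\n\,ds=i\,d\bar Z_j$. With $c_j=C_jr_j^2/\kappa_j^2$, equation \eqref{mod} therefore becomes
\begin{equation}\label{E}
E_j:=2w(1+g_j)\Big\{\mathcal B(f_j,g_j)+\frac{r_j}{\kappa_j}\big(G_j\circ Z_j-\lambda_j\big)\Big\}-c_j(1+f_j+if_j')=0 .
\end{equation}
This equation makes sense for all small $r\in\R^n$. For the moment we allow $c_j\in\C$. Put
\[
S_j=\sum_{k\ne j}\frac{\kappa_k}{(z_j-z_k)^2}.
\]

\begin{lemma}\label{lem-ift}
Let $p^0$ have distinct points $z_j^0$ and nonzero $\kappa_j^0$. For $(p,r)$ near $(p^0,0)$, the system \eqref{norm}, \eqref{E} has exactly one solution $(f_j,g_j,c_j)_{j\le n}$ in a fixed neighborhood of $(0,0,1)^n$ in $(\A_1^1\times\A_1\times\C)^n$. This solution is a real analytic function of $(p,r)$ with values in $(\A^1_2\times\A_2\times\C)^n$, and
\begin{equation}\label{fg}
f_j=\frac{2r_j^2}{\kappa_j}\re(S_jw^2)+O(|r|^3),\qquad g_j=f_j+O(|r|^3).
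\end{equation}
\end{lemma}

\begin{proof}
For $k\ne j$, the function $Z_j(w)-Z_k(\tilde w)$ is close to a nonzero constant in $\A_\varrho(\T^2)$. Together with Lemma \ref{lem-B}, this shows that $E_j\in\A_\varrho$ is real analytic in all its arguments. By \eqref{sym} and the definition of $\lambda_j$, the coefficient of $w^1$ in $E_j$ vanishes identically. We regard $E_j$ as a map into the subspace defined by this condition.

At $r=0$ the system decouples and has the solution $(0,0,1)$. By Lemma \ref{lem-B}, the linearization of $E_j$ there sends $(f,g,\dot c)$ to the function with Fourier coefficients
\[
2(k-1)\hat f_k\quad(k\ge1),\qquad -2\hat f_0-\dot c\quad(k=0),\qquad 2(\hat g_k-\hat f_k)\quad(k\le-1).
\]
The linearization of \eqref{norm} is $(2\hat f_0,\ \hat f_{-1}+\hat g_{-1})$. Since $f$ and $g$ are real, these data determine $(f,g,\dot c)$, and the inverse map is bounded into $\A^1_\varrho\times\A_\varrho\times\C$. We apply the analytic implicit function theorem with $\varrho=1$ and with $\varrho=2$. The two solutions agree by uniqueness.

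Since $f_j,g_j=O(|r|)$, we have $G_j\circ Z_j-\lambda_j=-r_j(S_jw+\Omega\bar w)+O(|r|^2)$. The term of \eqref{E} containing this expression equals
\[
-2r_j^2\kappa_j^{-1}(S_jw^2+\Omega)+O(|r|^3).
\]
Inverting the linearization gives \eqref{fg}.
\end{proof}

When all $r_j$ are positive, we denote the resulting sheet by $\vartheta[p,r]$. For small $r$ its curves are analytic and strictly convex, and each $\omega_j$ has the sign of $\kappa_j$. By uniqueness, the construction commutes with rigid motions and with relabeling. From now on $\lambda_j(p,r)$ denotes the value of $\lambda_j$ at the solution. It is real analytic in $(p,r)$, also at $r=0$.

\begin{lemma}\label{lem-red}
The sheet $\vartheta[p,r]$ is steady in the frame $(\Omega,W)$ if and only if $\lambda_j(p,r)=0$ for all $j$. For all $r_j\ge0$ we have the identities
\begin{equation}\label{cons}
\sum_j\kappa_j\lambda_j=-\Omega\sum_j\kappa_j\bar z_j-\overline W\sum_j\kappa_j,\qquad
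\im\sum_j\kappa_jz_j\lambda_j=-\im\Big(\overline W\sum_j\kappa_jz_j\Big).
\end{equation}
Moreover,
\begin{equation}\label{exp}
\kappa_j\lambda_j=2\partial_{z_j}\Big(H-\frac34\sum_kr_k^4|S_k|^2\Big)+O(|r|^5),
\end{equation}
where the remainder is real analytic. In particular, $\lambda_j(p,0)=V_j$.
\end{lemma}

\begin{proof}
Let $r_j>0$. Along $\Gamma_j$, the form $\re\big((\U-\lambda_j)\,dz\big)$ is the differential of $\Psi-\re(\lambda_jz)$. By \eqref{mod} it equals $-\frac12(\im C_j)\,\omega_j^{-1}ds$. Its integral vanishes and $\omega_j$ has one sign, so $C_j$ is real. Thus \eqref{mod} becomes \eqref{force} when $\lambda_j=0$. The converse was noted above.

The first identity in \eqref{cons} follows by summing $\int\U\,d\mu_j=\kappa_j\lambda_j$ and using \eqref{sym}. Next, the integral $\int_{\Gamma_j}(z-z_j)\bar\n\,ds=2\pi r_j^2$ is real. Hence \eqref{mod} gives $\im\int(z-z_j)(\U-\lambda_j)\,d\mu_j=0$, that is,
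\[
\im\int z\,\U\,d\mu_j=\kappa_j\im(z_j\lambda_j).
\]
Summing and using \eqref{sym} proves the second identity. Both identities extend to $r_j\geq0$ by continuity.

By \eqref{norm} and \eqref{fg}, the moment $\int(z-z_j)^ld\mu_j$ equals $0$ for $l=1$, equals $3r_j^4\overline{S_j}+O(|r|^5)$ for $l=2$, and is $O(|r|^5)$ for $l=3,4$. Taylor expansion of $(z-z')^{-1}$ about $z_j-z_k$ now gives
\[
\kappa_j\lambda_j=\kappa_jV_j+3\sum_{k\ne j}\frac{\kappa_kr_j^4\overline{S_j}+\kappa_jr_k^4\overline{S_k}}{(z_j-z_k)^3}+O(|r|^5),
\]
which is \eqref{exp}.
\end{proof}

\section{Existence of vortex sheets near every relative equilibrium}

We first construct the cluster. Put $M=2N+1$. For distinct points $\eta_0,\dots,\eta_{2M}$ and real weights $\nu_0,\dots,\nu_{2M}$, let
\[
v_a=\sum_{b\ne a}\frac{\nu_b}{\eta_a-\eta_b},\qquad Q_k=\sum_a\nu_a\eta_a^k .
\]

\begin{lemma}\label{lem-cluster}
For every $\varepsilon>0$ there is a configuration with $\eta_0=0$, $\eta_1=1$, all $\nu_a\ne0$ and $\sum_{a\ge1}|\nu_a|<\varepsilon$, such that
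\[
v_0=\dots=v_{2M}=0,\qquad Q_0=1,\qquad Q_1=\dots=Q_N=0,
\]
and such that the map
\begin{equation}\label{submersion}
(\eta,\nu)\longmapsto(\re v_1,\,v_2,\dots,v_{2M},\,Q_0,\,Q_1,\dots,Q_N)\in\R\times\C^{2M-1}\times\R\times\C^N
\end{equation}
is a submersion there.
\end{lemma}

\begin{proof}
\emph{Step 1: the configuration.} Let $\zeta=e^{2\pi i/M}$, $0<\rho<1$ and $t=\rho^M$. Place the weight $1$ at the origin, a weight $\alpha$ at each point $\zeta^a$, and a weight $\beta$ at each point $\rho\zeta^a$, where $a\in\mathbb Z/M\mathbb Z$. By symmetry, $v_0=0$ and $Q_1=\dots=Q_N=0$. At the other points consider the product $e=\eta v$. By \eqref{sums}, its values on the outer and inner rings are
\begin{equation}\label{rings}
e^{o}=1+h\alpha+s\beta,\qquad e^{i}=1-st\alpha+h\beta,\qquad\text{where } h=\frac{M-1}2,\quad s=\frac M{1-t}.
\end{equation}
Both vanish for
\[
\alpha=\frac{s-h}{h^2+s^2t}>0,\qquad\beta=-\frac{h+st}{h^2+s^2t}<0 .
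\]
These weights are analytic in $\rho\in[0,1)$, and they tend to $0$ as $\rho\to1$. For $\rho$ close to $1$ we thus have $Q_0\approx1$. Dividing all weights by $Q_0$ gives the required configuration, and this normalization does not affect the rank of \eqref{submersion}.

At this configuration, scaling all weights changes only $Q_0$. Translating all points changes only $Q_1$ to first order, because $\dot Q_k=kQ_{k-1}\dot\eta$. We may therefore keep the central vortex fixed and disregard $Q_0$ and $Q_1$.

Write the varied points as $\zeta^a\exp\xi_a$ and $\rho\zeta^a\exp\xi_a'$, and the varied weights as $\alpha+\dot\alpha_a$ and $\beta+\dot\beta_a$. By cyclic symmetry, the differential of $\big((e^o_a),(e^i_a),Q_2,\dots,Q_N\big)$ splits into two blocks. The first maps variations that are constant in $a$ to constant $\dot e^o,\dot e^i$, with $\dot Q_k=0$. The second maps variations of mean zero on each ring to $\dot e^o,\dot e^i$ of mean zero and to $(\dot Q_2,\dots,\dot Q_N)$.

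\emph{Step 2: the first block.} Varying $(\alpha,\beta)$ in \eqref{rings} produces any real pair $(\dot e^o,\dot e^i)$, because $h^2+s^2t>0$. Rotating the inner ring changes $t$ in the imaginary direction. This produces a nonzero imaginary multiple of $(\beta,-\alpha)$. Hence the range contains all constants with $\im(\alpha\dot e^o+\beta\dot e^i)=0$.

\emph{Step 3: the second block.} In the variables $\xi,\xi',\dot\alpha,\dot\beta$, the second block is analytic in $\rho\in[0,1)$. We show that it is onto at $\rho=0$. At that value the inner ring does not contribute to $Q_2,\dots,Q_N$, and the outer ring does not contribute to $e^i$. The inner ring contributes to $e^o$ only through its total weight, which is not varied.

Take $\dot\beta=0$. Expand $\xi_a=\sum_{k=1}^{M-1}\hat\xi_k\zeta^{ak}$, and similarly $\xi'$, $\dot\alpha$, $\dot e^o$, $\dot e^i$, with coefficients $\hat\xi'_k$, $\hat\alpha_k$, $\hat e^o_k$, $\hat e^i_k$. Formulas \eqref{sums} give
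\[
\hat e^{\,i}_k=\beta\Lambda_k\hat\xi_k',\qquad
\hat e^{\,o}_k=\alpha\Lambda_k\hat\xi_k+\Big(k-\frac{M+1}2\Big)\hat\alpha_k,\qquad
\dot Q_k=M\big(\hat\alpha_{M-k}+k\alpha\hat\xi_{M-k}\big).
\]
Since $\Lambda_k\ne0$, we can prescribe $\dot e^o$ and $\dot e^i$ by choosing $\xi$ and $\xi'$. Given $\dot\alpha$, the choice of $\xi$ that makes $\dot e^o=0$ leads to
\[
\dot Q_k=M\,\frac{k+1}{M-k}\,\hat\alpha_{M-k},\qquad 2\le k\le N .
\]
The reality of $\dot\alpha$ only requires $\hat\alpha_k=\overline{\hat\alpha_{M-k}}$. As $M>2N$, the numbers $\hat\alpha_{M-2},\dots,\hat\alpha_{M-N}$ are free complex parameters. So the block is onto at $\rho=0$. By analyticity it is onto for all $\rho$ outside a discrete subset of $(0,1)$, and hence for some $\rho$ arbitrarily close to $1$.

For such $\rho$, the range of the differential contains all $(\dot e_1,\dots,\dot e_{2M},\dot Q_2,\dots,\dot Q_N)$ with $\im\sum\nu_a\dot e_a=0$. This condition merely determines $\im\dot e_1$ from the other entries. Since $\dot e_a=\eta_a\dot v_a$ and $\eta_1=1$, the lemma follows.
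\end{proof}

{\bf Proof of Theorem \ref{thm1}:}
Take the cluster of Lemma \ref{lem-cluster}, with $\varepsilon/(2\pi|\kappa_1^*|)$ in place of $\varepsilon$, and multiply its weights by $\kappa_1^*$. Call the result $(\eta^0,\nu^0)$. For $(\eta,\nu)$ near $(\eta^0,\nu^0)$ and small $\delta>0$, replace the first vortex by vortices of weights $\nu_a$ at the points $z_1^*+\delta\eta_a$. Keep the frame and the other $N-1$ vortices fixed. There are now $n=N+2M=5N+2$ vortices. We write $V^a,\lambda^a$ for the quantities attached to the cluster, and $V_j,\lambda_j$, $2\le j\le N$, for the others.

\emph{Step 1: the point vortex equations.} We claim that for small $\delta>0$ the map
\[
\Theta_0(\eta,\nu)=\big(\re V^1,\,V^2,\dots,V^{2M},\ Q_0-\kappa_1^*,\ Q_1,\ V_2,\dots,V_N\big)
\]
has a zero at which it is a submersion, and that this zero tends to $(\eta^0,\nu^0)$ as $\delta\to0$.

First, $\delta V^a$ extends smoothly to $\delta=0$, where it equals $v_a$. Next, put
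\[
d_j=z_j^*-z_1^*,\qquad \Pi(x)=\prod_{j=2}^N\Big(1-\frac x{d_j}\Big),\qquad
\mathcal L\varphi=\sum_a\nu_a\varphi(\delta\eta_a)-\kappa_1^*\varphi(0).
\]
Since the original configuration is a relative equilibrium, $V_j=\mathcal L\big[(d_j-x)^{-1}\big]$. Each of the families
\[
\Big\{1,\ x,\ \frac1{d_2-x},\dots,\frac1{d_N-x}\Big\},\qquad
\Big\{1,\ x,\ \frac{x^2}{\Pi(x)},\dots,\frac{x^N}{\Pi(x)}\Big\}
\]
is a basis of the space of functions $R/\Pi$, where $R$ is a polynomial of degree at most $N$. For the first family this is the partial fraction expansion, and for the second it follows from $\Pi(0)=1$. Moreover,
\[
\mathcal L1=Q_0-\kappa_1^*,\qquad\mathcal Lx=\delta Q_1,\qquad
\mathcal L\Big[\frac{x^k}\Pi\Big]=\delta^k\widetilde Q_k,\qquad\text{where }\widetilde Q_k=\sum_a\frac{\nu_a\eta_a^k}{\Pi(\delta\eta_a)} .
\]
Hence, for fixed $\delta>0$, the map $\Theta_0$ is obtained by a constant linear isomorphism of the target from
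\[
\big(\re\delta V^1,\,\delta V^2,\dots,\delta V^{2M},\ Q_0-\kappa_1^*,\ Q_1,\ \widetilde Q_2,\dots,\widetilde Q_N\big).
\]
The latter map is smooth in $\delta$ near $0$. At $\delta=0$ it is \eqref{submersion} minus a constant, and it vanishes at $(\eta^0,\nu^0)$. The claim follows from the implicit function theorem.

\emph{Step 2: opening the vortices.} Fix such a small $\delta$, and apply Section 3 near the configuration just found. Let $\Theta_r$ be the map obtained from $\Theta_0$ by replacing each $V$ with the corresponding $\lambda$. It is smooth in $(\eta,\nu,r)$ and equals $\Theta_0$ at $r=0$. So for all small radii $r$ it has a zero close to that of $\Theta_0$.

At this zero, only $\lambda^0$ and $\lambda^1=iy$, with $y\in\R$, can be nonzero. Since $Q_0=\kappa_1^*$ and $Q_1=0$, the sums $\sum\kappa_j$ and $\sum\kappa_jz_j$ are the same as for the original equilibrium. For that equilibrium the left-hand sides of \eqref{cons} vanish, and so the right-hand sides vanish too. Therefore
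\[
\nu_0\lambda^0+i\nu_1y=0,\qquad \delta\,\nu_1y\,\re(\eta_1-\eta_0)=0 .
\]
As $\eta_1-\eta_0$ is close to $1$, we get $y=0$ and $\lambda^0=0$. By Lemma \ref{lem-red} the sheet is steady.

Let $\Gamma_1$ be the curve that corresponds to $\eta_0$. Properties (i) and (ii) hold if we choose first $\delta$ and then $r$ small enough. \qed

\section{Local uniqueness}

We use the following case of \cite[Theorem 1.1]{DFS}.

\begin{lemma}[De Silva--Ferrari--Salsa]\label{lem-dfs}
There are constants $\bar\eta,\gamma,C>0$ with the following property. Let $u$ have Lipschitz constant at most $2$ in $B_1\subset\R^2$. Suppose that $u$ is a viscosity solution, for instance a classical one, of
\begin{gather*}
\Delta u=F_+\ \text{ in }\{u>0\},\qquad\Delta u=F_-\ \text{ in }\{u\le0\}^\circ,\\
|\nabla u^+|^2-|\nabla u^-|^2=1\ \text{ on }\partial\{u>0\},
\end{gather*}
where $F_\pm\in[-1,1]$ are constants. If $u\le0$ for $x_2\le-\bar\eta$ and $u>0$ for $x_2>\bar\eta$, then $\partial\{u>0\}$ is a $C^{2,\gamma}$ graph in $B_{1/2}$, with norm at most $C$.
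\end{lemma}

The next lemma shows that Section 3 captures all concentrated steady sheets with one curve per vortex.

\begin{lemma}\label{lem-comp}
Consider a sequence of steady sheets with $N\ge2$ curves, in arbitrary frames. Suppose that the curves $\Gamma_j$ shrink to distinct points $z_j^*$, and that $\kappa_j\to\kappa_j^*\ne0$. Then the frames converge, and $(z^*,\kappa^*)$ is a relative equilibrium in the limit frame. All but finitely many terms of the sequence are of the form $\vartheta[p,r]$, where $p$ and $r$ collect their centers, weights, frame and radii.
\end{lemma}

\begin{proof}
We suppress the sequence index. When only one curve is involved we also drop the index $j$. Let $D$ be the interior of $\Gamma$.

\emph{Step 1: signs and frames.} In $D$ we have $\Delta\Psi=-2\Omega$, and $\Psi$ is constant on $\Gamma$. By Hopf's lemma, $q^-$ vanishes either everywhere or nowhere. If $C\ne0$, then $\omega(q^++q^-)=C$ shows that $\omega$ has no zeros. If $C=0$, then $q^+=\pm q^-$ with a constant sign, and $\omega\not\equiv0$ forces $\omega=-2q^-\neq0$. Thus $\mu_j/\kappa_j$ is a probability measure, and $z_j\to z_j^*$. The equations $\lambda_j=0$ now read
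\[
\Omega\bar z_j+\overline W=\sum_{k\ne j}\frac{\kappa_k^*}{z_j^*-z_k^*}+o(1).
\]
Since $N\ge2$, the frames converge and the limit is a relative equilibrium. In particular, $G_j$ is bounded near $z_j^*$.

\emph{Step 2: the curves are almost round.} Multiply \eqref{force} by $z-z_j$, integrate, and use \eqref{sym}. This gives $Cr^2=\kappa^2+o(1)$. Hence $C>0$ and $|q^+|\ge\sqrt C$. Also $\int_\Gamma q^+ds=2\pi\kappa-2\Omega|D|$. So $q^+$ has the sign of $\kappa$, and the length of $\Gamma$ satisfies $|\Gamma|\le2\pi r(1+o(1))$. Bonnesen's inequality \cite{Os} states that
\[
|\Gamma|^2-4\pi|D|\ge\pi^2(R_{\rm out}-R_{\rm in})^2,
\]
where $R_{\rm out}$ and $R_{\rm in}$ are the circumradius and the inradius. Thus, for a suitable point $a$ and in the variable $x=(z-a)/r$,
\begin{equation}\label{round}
B_{1-o(1)}\subset D\subset B_{1+o(1)} .
\end{equation}

From now on we work in this variable. Set
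\[
\kappa'=r\sqrt C\operatorname{sgn}\kappa=\kappa+o(1),\qquad
u=\frac{\Psi-\Psi|_\Gamma}{\kappa'},\qquad b=\frac{\Omega r^2}{\kappa'}\to0 .
\]
Let $A=B_4\setminus\overline D$, and let $\chi$ solve $-\Delta\chi=1$ in $D$ with $\chi=0$ on $\Gamma$. Then $u=2b\chi$ in $D$ and $\Delta u=-2b$ in $A$. The exterior normal derivative of $u$ on $\Gamma$ is
\begin{equation}\label{q}
q=\big(1+4b^2\chi_\n^2\big)^{1/2}.
\end{equation}
Put $U=u_{x_1}-iu_{x_2}$. Up to an error $o(1)$ on $|x|=4$, the function $U$ is the Cauchy integral of a probability measure on $\Gamma$. So \eqref{round} gives
\begin{equation}\label{outer}
|xU-1|\le\tfrac12\qquad\text{on }|x|=4 .
\end{equation}

\emph{Step 3: a gradient bound.} Let $L=\max_\Gamma|\chi_\n|$ be attained at $x_0$, and let $\mathsf K$ be the curvature of $\Gamma$ at $x_0$. The function $|\nabla u|^2$ is subharmonic in $A$. By \eqref{q} and \eqref{outer}, its maximum over $\overline A$ is attained at $x_0$. Hence the exterior second derivative satisfies $u_{\n\n}=-2b-\mathsf Kq\le0$ at $x_0$. Since $q\ge2|b|L$, it follows that $\mathsf KL\ge-1$. Thus $\chi_{\n\n}=-1+\mathsf KL\ge-2$ at $x_0$.

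Consider $\mathcal P=|\nabla\chi|^2+5\chi$ in $D$. Its maximum over $\Gamma$ is attained at $x_0$, where
\[
\partial_\n\mathcal P=-L(2\chi_{\n\n}+5)<0 .
\]
So its maximum over $\overline D$ is attained at an interior point. At that point $(2D^2\chi+5)\nabla\chi=0$. If $\nabla\chi\ne0$ there, then $D^2\chi$ has the eigenvalues $-\frac52$ and $\frac32$. This gives $\Delta\mathcal P=2|D^2\chi|^2-5=12>0$, which is impossible. Therefore $|\nabla\chi|^2\le5\max\chi\le5$, where we used $D\subset B_2$. By \eqref{q}, $|\nabla u|\le1+o(1)$ in $A$.

\emph{Step 4: $u$ is positive in $A$.} The function $U+b\bar x$ is holomorphic in $A$. On $\Gamma$ we have $U=q\bar\n$ with $q\geq1$, and on $|x|=4$ we have \eqref{outer}. On both curves, $U+b\bar x$ therefore has modulus at least $\frac19$ and winding number $-1$. By the argument principle it has no zeros in $A$, so its modulus is at least $\frac19$ throughout $A$. Hence $u$ has no critical points in $A$. By \eqref{outer}, $u$ increases radially at $|x|=4$. So its minimum over $\overline A$ is attained only on $\Gamma$, and $u>0$ in $A$.

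\emph{Step 5: convergence.} Let $\tilde u=u$ in $\overline A$ and $\tilde u=-2|b|\chi$ in $D$. By Steps 3 and 4, $\tilde u$ solves the problem in Lemma \ref{lem-dfs}, with free boundary $\Gamma$. Fix a small $\rho_0>0$. For $y\in\Gamma$, the function $\rho_0^{-1}\tilde u(y+\rho_0\,\cdot)$ satisfies the flatness condition in the direction $y/|y|$, by \eqref{round}. So $\Gamma$ is locally a graph with a uniform $C^{2,\gamma}$ bound, and it converges to the unit circle in $C^2$.

By Schauder estimates, $\chi_\n$ is bounded in $C^1(\Gamma)$. Hence $r\omega/\kappa'=q-2b\chi_\n\to1$ in $C^1$, and the rescaled center tends to $0$. In polar coordinates about the center, we obtain $f\to0$ in $C^2$, $g\to0$ in $C^1$ and $c\to1$. The sheet satisfies \eqref{norm}, and it satisfies \eqref{E} because $\lambda_j=0$. The uniqueness in Lemma \ref{lem-ift} completes the proof.
\end{proof}

{\bf Proof of Theorem \ref{thm2}:}
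By Lemmas \ref{lem-red} and \ref{lem-comp}, if $\delta_0$ is small, the sheets in question are exactly the sheets $\vartheta[p,r]$ whose centers $z$, close to $z^*$, are zeros of the one-form
\begin{equation}\label{form}
\re\sum_j\kappa_j\lambda_j\,dz_j=d\Big(H-\frac34\sum_kr_k^4|S_k|^2\Big)+O(|r|^5).
\end{equation}
By \eqref{cons}, this form annihilates rotations in case (a). In case (b), the first identity in \eqref{cons} at $r=0$ gives $\sum\kappa_j^*=0$, and then the form annihilates translations. It thus suffices to solve \eqref{form} on a slice through $z^*$ transversal to the symmetry. The Hessian of $H$ is non-degenerate on this slice. The implicit function theorem gives exactly one solution, $z=z^*+O(|r|^4)$.

For the traveling pair, $H$ is a multiple of $\log|z_1-z_2|$ plus a linear function, so (b) holds.

\emph{Polygons.} After scaling, let $\kappa_j=1$, $\Omega=(m-1)/2$ and $z_j=\exp(i\theta_j+u_j+iv_j)$, where $\theta_j=2\pi j/m$. We use the slice $\sum v_j=0$. Write $\langle\cdot\rangle$ for the average over $j$, and put $\Delta_cu_j=u_{j+c}-u_j$ and $\ell(\theta)=\log\sin(\theta/2)$. Then
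\begin{equation}\label{Hpoly}
\frac Hm=\text{const}+\Omega\Big\langle u-\frac12e^{2u}\Big\rangle+\frac12\sum_{c=1}^{m-1}\big\langle\re\ell(\theta_c+\Delta_cv-i\Delta_cu)\big\rangle .
\end{equation}
We have $\ell''=-1/(4\sin^2(\theta/2))$. By \eqref{sums} with $M=m$, the quadratic part of \eqref{Hpoly} on the Fourier modes $\pm k$ is
\[
\Big(\frac{\Lambda_k}2-\Omega\Big)\langle u^2\rangle-\frac{\Lambda_k}2\langle v^2\rangle,\qquad\Lambda_0=0 .
\]
It degenerates on the slice only if $k(m-k)=2(m-1)$, that is, $(k-2)(m-k-2)=2$. This happens only for $m=7$ and $k=3,4$.

\emph{The heptagon.} Let $m=7$, let all radii equal $r$, and put $P=\sum|S_k|^2$. The kernel on the slice consists of the vectors $u_j=\re(\tau e^{3i\theta_j})$, $v=0$, with $\tau\in\C$. We solve the equations in the orthogonal directions by the implicit function theorem, and call the result $z(\tau)$ when $r=0$. Put
\[
h_0(\tau)=H(z(\tau))/7,\qquad h_1(\tau)=P(z(\tau))/7 .
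\]
There remains one analytic equation $F(\tau,r)=0$ in $\C$. By sevenfold symmetry, $F(0,r)=0$. For the function $H-\frac34r^4P$, the reduced function divided by $7$ is $h_0-\frac34r^4h_1+O(r^8)$. So \eqref{form} gives, after normalizing $F$,
\begin{equation}\label{bif}
F(\tau,r)=\nabla h_0(\tau)-\tfrac34r^4\nabla h_1(\tau)+O(r^5|\tau|).
\end{equation}
By the same symmetry, the Taylor polynomials of degree four of $h_0$ and $h_1$ depend only on $|\tau|^2$. To compute them we may take $\tau$ real. With $\phi_j=3\theta_j$, reflection symmetry shows that $z(\tau)$ is given by
\[
u=\tau\cos\phi+\tau^2(a_0+a_1\cos2\phi)+O(\tau^3),\qquad v=\tau^2a_2\sin2\phi+O(\tau^3).
\]
Put $y_c=1-\cos3\theta_c$. The following sums run over $1\le c\le6$, with the derivatives of $\ell$ evaluated at $\theta_c$:
\begin{gather*}
\sum\ell''=-4,\qquad\sum\ell''y_c=-6,\qquad\sum\ell'''\sin3\theta_c=2,\\
\sum\ell'''y_c\sin3\theta_c=\tfrac92,\qquad\sum\ell''''y_c=-36,\qquad\sum\ell''''y_c^2=-\tfrac{135}2 .
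\end{gather*}
To check them, note that each summand is a trigonometric polynomial plus a multiple of $\sin^{-2}(\theta_c/2)$, and that $\sum\sin^{-2}(\theta_c/2)=16$. To leading order,
\[
\langle(\Delta_cu)^2\rangle=\tau^2y_c,\qquad
\langle(\Delta_cu)^2\Delta_cv\rangle=-\tau^4a_2\,y_c\sin3\theta_c,\qquad
\langle(\Delta_cu)^4\rangle=\tfrac32\tau^4y_c^2 .
\]
Hence the coefficient of $\tau^4$ in \eqref{Hpoly} is
\[
-3a_0^2-\frac34a_1^2-\frac34a_2^2-3a_0-\frac32a_1+\frac98a_2-\frac38-\frac{135}{64}.
\]
The orthogonal equations make this expression stationary. So $(a_0,a_1,a_2)=(-\frac12,-1,\frac34)$, and
\[
h_0(\tau)=h_0(0)-\tfrac9{16}|\tau|^4+O(|\tau|^5).
\]
This sign agrees with the nonlinear stability of the point vortex heptagon, proved by Kurakin and Yudovich \cite{KY}.

Next, $P/7=\langle e^{-4u}|T|^2\rangle$, where
\[
T_j=z_j^2S_j=\sum_c\big(\tfrac12+\ell''+i\ell'\big)(\theta_c+\Delta_cv_j-i\Delta_cu_j).
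\]
For $u=\tau\cos\phi$ and $v=0$, the sums above give
\[
T=-1+\tau(6\cos\phi+2i\sin\phi)+\tau^2T^{(2)}+O(\tau^3),\qquad\re\langle T^{(2)}\rangle=18 .
\]
This contributes $4+24+20-36=12$ to the coefficient of $\tau^2$ in $P/7$. By symmetry, the differential of $P/7$ at the heptagon is $-4\langle u\rangle$. The second-order terms of $z(\tau)$ therefore contribute $-4a_0=2$. Thus $h_1=1+14|\tau|^2+O(|\tau|^3)$, and \eqref{bif} yields
\[
\re\big(\bar\tau F(\tau,r)\big)=-\tfrac94|\tau|^4-21r^4|\tau|^2+O\big(|\tau|^5+r^4|\tau|^3+r^5|\tau|^2\big).
\]
This is negative for small $r$ and small $\tau\ne0$. So $\tau=0$ is the only solution. \qed

\section{Non-existence with one curve per vortex}

{\bf Proof of Theorem \ref{thm3}:}
For $0<x<1$ let
\[
y(x)=\big(\sqrt x,\,-\sqrt x,\ i\sqrt{1-x},\,-i\sqrt{1-x},\ 0\big).
\]
Substitution shows that $(y(x),\kappa^*)$ is a relative equilibrium in the frame $(2,0)$, and $z^*=y(2/3)$. The rotations of the configurations $y(x)$ form a two-dimensional manifold $\mathcal M$ of critical points of $H$.

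\emph{Step 1: the kernel of $D^2H(z^*)$ is the tangent space of $\mathcal M$.} By central symmetry, the Hessian splits according to variations of the forms $(\xi_1,-\xi_1,\xi_3,-\xi_3,0)$ and $(\xi_1,\xi_1,\xi_3,\xi_3,\xi_5)$.

For the first type, consider the configurations $(z_1,-z_1,z_3,-z_3,0)$, and write $z_1^2=\rho_1e^{i\alpha_1}$ and $-z_3^2=\rho_2e^{i\alpha_2}$. Then
\[
H=\text{const}+\log\big(\rho_1^2+\rho_2^2+2\rho_1\rho_2\cos(\alpha_1-\alpha_2)\big)-2(\rho_1+\rho_2).
\]
The Hessian at $z^*$ is $-2(d\rho_1+d\rho_2)^2-2\rho_1\rho_2(d\alpha_1-d\alpha_2)^2$. Its kernel is two-dimensional.

A kernel element of the second type satisfies
\[
\sum_{k\neq j}\kappa_k^*\frac{\xi_j-\xi_k}{(z_j^*-z_k^*)^2}+2\bar\xi_j=0\qquad\text{for all }j.
\]
Multiplying by $\kappa_j^*$ and summing gives $\xi_5=4(\xi_1+\xi_3)$. The equations for $j=1,3$ then become
\[
J\begin{pmatrix}\xi_1\\ \xi_3\end{pmatrix}+2\begin{pmatrix}\bar\xi_1\\ \bar\xi_3\end{pmatrix}=0,\qquad
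J=\begin{pmatrix}35/12&7/3\\-20/3&-23/6\end{pmatrix}.
\]
Since $\det(J\pm2I)=\frac{67}8\mp\frac{11}6\ne0$, the real and imaginary parts of $(\xi_1,\xi_3)$ vanish. This proves the assertion. It follows that, near $z^*$,
\begin{equation}\label{MB}
\operatorname{dist}(z,\mathcal M)\le C|\nabla H(z)| .
\end{equation}

\emph{Step 2: all five strains increase along $\mathcal M$.} Let $s(x)=4x-2-\frac1{4x}$. At $y(x)$ we have
\[
S_1=S_2=s(x),\qquad S_3=S_4=-s(1-x),\qquad S_5=\frac2x-\frac2{1-x}.
\]
The function $s$ has positive derivative, and $s(\frac23)=\frac7{24}>0>s(\frac13)$. Also, $S_5$ is negative at $x=\frac23$ and has negative derivative. Therefore
\begin{equation}\label{mono}
\frac d{dx}|S_j|^2>0\qquad\text{at }x=\tfrac23,\quad\text{for all }j=1,\dots,5 .
\end{equation}

\emph{Step 3: the contradiction.} If the theorem fails, there is a sequence of steady sheets with five curves and circulations $2\pi\kappa_j^*$ that shrink to $z^*$. By Lemma \ref{lem-comp}, their frames tend to $(2,0)$. After translations and dilations that tend to the identity, we may assume that all the frames equal $(2,0)$. Lemmas \ref{lem-comp} and \ref{lem-red} then show that the centers and radii satisfy
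\begin{equation}\label{last}
\nabla H(z)=\frac34\sum_jr_j^4\,\nabla|S_j|^2(z)+O(|r|^5).
\end{equation}
Let $y$ be the point of $\mathcal M$ nearest to $z$, and let $e$ be the tangent vector $\partial_x$ of $\mathcal M$ at $y$. By \eqref{MB}, $|z-y|=O(|r|^4)$. Since $\nabla H(y)=0$ and $D^2H(y)e=0$, we obtain
\[
\nabla H(z)\cdot e=O(|z-y|^2)=O(|r|^8).
\]
On the other hand, \eqref{mono} and \eqref{last} give $\nabla H(z)\cdot e\ge c|r|^4$ for some $c>0$. This is a contradiction, because $0<|r|\to0$. \qed

\end{document}
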